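\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ln}{\mathcal L_{n,\lambda}}
\newcommand{\D}{\Delta}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\op}{{\overline p}}
\newcommand{\Ha}{{H_p^{r,\alpha}}}
\newcommand{\Hr}{{H_p^{r,r}}}
\newcommand{\Hab}{{H_{\overline p}^{r,\alpha}}}
\newcommand{\Hrb}{{H_{\overline p}^{r,r}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\begin{document}

\title[Approximation in H\"older spaces for $0<p<1$]{Strong converse inequalities and sharp Jackson estimates in H\"older spaces for $0<p<1$}
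\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kolomoitsev and Prestin described the error of families of linear polynomial means in the H\"older spaces $\Ha$, $0<p<1$, up to an additional term, the error of best approximation in $\Ha$. We prove that this term can be omitted for every method if $\alpha<r$, and for no method if $\alpha=r$. In the latter case we replace it by an explicit quantity. We also answer their question on the Jackson inequality in $\Hr$ in the negative, find the exact order of the best constant in this inequality, and introduce a modulus of smoothness for which the direct and inverse theorems hold on the whole of $\Hr$.
\end{abstract}

\maketitle

\section{Introduction and notations}

Let $\T=\R/2\pi\mathbb Z$, and let $L_p$ be the space of complex measurable functions on $\T$ for which $\|f\|_p^p=\frac1{2\pi}\int_\T|f(x)|^p\,dx$ is finite. Unless stated otherwise,
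\[
0<p<1,\qquad r,k,n\in\N,\qquad 0<\alpha\le r.
\]
We write $\tau_hf=f(\cdot+h)$ and
\[
\D_h^k=(\tau_h-I)^k,\qquad \w_k(f,\delta)_p=\sup_{0<h\le\delta}\|\D_h^kf\|_p,\qquad Q_h=h^{-r}\D_h^r.
\]
The H\"older space $\Ha$ is defined by the quasi-norm
\[
\|f\|_\Ha=\|f\|_p+|f|_\Ha,\qquad |f|_\Ha=\sup_{h>0}h^{-\alpha}\|\D_h^rf\|_p.
\]
The distances from $f$ to the space $\cT_n$ of trigonometric polynomials of degree at most $n$ are denoted by $E_n(f)_p$ and $E_n(f)_\Ha$.

For $p<1$ the role of Fourier means is played by the families of linear polynomial means (see, e.g., \cite{RRS})
\begin{equation}\label{means}
\Ln f(x)=\frac1{4n+1}\sum_{j=0}^{4n}f(t_{j,n}+\lambda)K_n(x-t_{j,n}-\lambda),\qquad t_{j,n}=\frac{2\pi j}{4n+1},
\end{equation}
where $K_n\in\cT_n$ has mean value $1$. Let $\|\cdot\|_\op$ be the $L_p$ quasi-norm in $(x,\lambda)\in\T^2$ with respect to the normalized measure. Using it in place of $\|\cdot\|_p$, with differences taken in $x$, we obtain $|\cdot|_\Hab$ and $\|\cdot\|_\Hab$. A family is called \emph{bounded} if $\|\Ln f\|_\op\le C\|f\|_p$ for all $f$ and $n$.

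Suppose that the error of a bounded family in $L_p$ is known:
\begin{equation}\label{hyp}
\|f-\Ln f\|_\op\asymp w(f,1/n)_p,\qquad f\in L_p,\quad n\in\N.
\end{equation}
Here $w$ may be a modulus of smoothness, a realization of a $K$-functional, or any other functional, and $\asymp$ is a two-sided estimate with constants independent of $f$ and $n$. The natural candidate for the error in $\Ha$ is
\[
w(f,\delta)_\Ha=w(f,\delta)_p+\sup_{h>0}h^{-\alpha}w(\D_h^rf,\delta)_p.
\]
By the main theorem of Kolomoitsev and Prestin \cite[Theorem~4.1]{KP}, this is the right quantity for $1\le p\le\infty$, whereas for $0<p<1$
\begin{equation}\label{KPmain}
\|f-\Ln f\|_\Hab\asymp w(f,1/n)_\Ha+E_n(f)_\Ha.
\end{equation}
They removed the last term for $w=\w_k$, assuming that either $\alpha<r$ or $\w_{r+k}(f,\cdot)_p$ satisfies a Zygmund-type condition \cite[Corollary~4.2]{KP}. Their tool was the Jackson-type inequality
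\begin{equation}\label{Jack}
E_n(f)_\Ha\le C\psi_{k,r,\alpha}(f,1/n)_p,\qquad
\psi_{k,r,\alpha}(f,\delta)_p=\sup_{0<h\le\delta}\frac{\w_k(\D_h^rf,\delta)_p}{h^\alpha}.
\end{equation}
For $\alpha=r$ and general $f$ they obtained instead \cite[Theorem~3.4]{KP}
\begin{equation}\label{KPint}
E_n(f)_\Hr^p\le C\int_0^{1/n}\Big(\frac{\w_{r+k}(f,t)_p}{t^r}\Big)^p\frac{dt}t.
\end{equation}
Whether \eqref{Jack} holds for $\alpha=r$ was left open after \cite[Corollary~3.1]{KP}, where a negative answer was expected. Related later work treats algebraic polynomials \cite{KLP} and the simultaneous approximation of functions and their derivatives \cite{K}.

In this paper we settle both problems. Our main result, Theorem~\ref{main}, states that for \emph{every} bounded family satisfying \eqref{hyp}
\begin{equation}\label{clean}
\|f-\Ln f\|_\Hab\asymp w(f,1/n)_\Ha,\qquad 0<\alpha<r.
\end{equation}
For $\alpha=r$ this equivalence is false for every family. It becomes true after adding an explicit term, independent of the method, which measures the oscillation of discrete derivatives of $f$.

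Inequality \eqref{Jack} is also false for $\alpha=r$. More precisely, its best constant on $\cT_N$, $N>n$, has the order
\[
M\min(M,n)^{\frac1p-1},\qquad M=1+\min\Big(\log_2\frac Nn,\ \frac1{r-\alpha}\Big),
\]
uniformly in $n$, $N$ and $\alpha$. There is even a function with $\psi_{k,r,r}(f,\delta)_p\to0$ that is not a limit of polynomials in $\Hr$. The reason is that $\psi_{k,r,r}$ measures the smoothness of $Q_hf(x)$ in $x$ and does not detect a slow drift in $h$. Taking the differences in $h$ instead, we obtain a modulus for which the direct and inverse theorems hold without restrictions.

Section~2 contains the auxiliary results. The best approximation in $\Ha$ is studied in Section~3 and the means \eqref{means} in Section~4. Section~5 collects some consequences.

The positive constants $c$ and $C$ depend only on $p$, $r$, $k$, unless stated otherwise; in particular, they do not depend on $\alpha$. In statements about the means they may also depend on the family and on the constants in \eqref{hyp}.

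\section{Preliminaries and auxiliary results}

We use without comment the inequalities $\|f+g\|_p^p\le\|f\|_p^p+\|g\|_p^p$ and $\w_k(f,A\delta)_p\le C_A\w_k(f,\delta)_p$. By $T_n(f)\in\cT_n$ we denote a polynomial of best approximation of $f$ in $L_p$. The following direct and inverse theorems can be found in \cite{I,SKO,SO}; see also \cite{DHI}.

\begin{thma}
For $f\in L_p$,
\[
E_n(f)_p\le C\w_k(f,1/n)_p,\qquad
\w_k(f,1/n)_p^p\le\frac C{n^{kp}}\sum_{\nu=0}^n(\nu+1)^{kp-1}E_\nu(f)_p^p.
\]
\end{thma}

We also need the inequalities of Stechkin--Nikolskii \cite{DHI}, Bernstein--Arestov \cite{A} and Nikolskii \cite[Ch.~4, \S2]{DL}.

\begin{thmb}
For $T\in\cT_n$ and $0<h\le1/n$,
\[
\|\D_h^kT\|_p\asymp h^k\|T^{(k)}\|_p,\qquad \|T'\|_p\le n\|T\|_p,\qquad \|T\|_1\le Cn^{\frac1p-1}\|T\|_p,
\]
with constants depending only on $p$ and $k$.
\end{thmb}

These theorems imply the well-known equivalence
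\begin{equation}\label{real}
\w_k(f,1/n)_p\asymp E_n(f)_p+n^{-k}\|T_n(f)^{(k)}\|_p.
\end{equation}

The inequality $E_n(f)_p\le Cn^{-r}E_n(f^{(r)})_p$ fails for $p<1$; see \cite{K} and the references there. Our first lemma shows that its analogue for differences is true, with the same $n$ on both sides. An extra difference is used to remove a mean value, as in the proof of \cite[Theorem~2.1]{K}.

\begin{lemma}\label{BF}
For $f\in L_p$,
\[
E_n(f)_p\le C\sup_{0<h\le1/n}E_n(\D_h^rf)_p.
\]
\end{lemma}

\begin{proof}
Denote the supremum by $\e$ and put $\delta=1/n$. The operator $\D_\delta^r$ maps $\cT_n$ onto the subspace of polynomials with mean value zero. Hence $T_n(\D_\delta^rf)=a+\D_\delta^rT$ with a constant $a$ and $T\in\cT_n$. For $g=f-T$ we have $\|\D_\delta^rg-a\|_p\le\e$, and so $\|\D_\delta^{r+1}g\|_p\le C\e$.

Let $0<h\le\delta$. Since $E_n(\D_h^rg)_p=E_n(\D_h^rf)_p$, we can write $\D_h^rg=U+u$ with $U\in\cT_n$ and $\|u\|_p\le\e$. By Theorem~B,
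\[
\|\D_h^{r+1}U\|_p\le C\|\D_\delta^{r+1}U\|_p=C\|\D_h^r\D_\delta^{r+1}g-\D_\delta^{r+1}u\|_p\le C\e.
\]
Therefore $\|\D_h^{2r+1}g\|_p\le C\e$. Theorem~A now gives
\[
E_n(f)_p=E_n(g)_p\le C\w_{2r+1}(g,\delta)_p\le C\e.\qedhere
\]
\end{proof}

Put
\[
e_{n,\alpha}(f)=\sup_{0<h\le1/n}h^{-\alpha}E_n(\D_h^rf)_p.
\]
This quantity is non-increasing in $n$ and does not change if an element of $\cT_n$ is added to $f$. By the definitions and Theorem~A,
\begin{equation}\label{etriv}
e_{n,\alpha}(f)\le E_n(f)_\Ha,\qquad
c\,e_{n,\alpha}(f)\le\psi_{k,r,\alpha}(f,1/n)_p\le\w_k(f,1/n)_\Ha.
\end{equation}
Lemma~\ref{BF} yields
\begin{equation}\label{Em}
m^\alpha E_m(f)_p\le Ce_{n,\alpha}(f),\qquad m\ge n.
\end{equation}

Next we show that $T_n(f)$ is a near-best approximation in $\Ha$, even in comparison with polynomials depending on a parameter.

\begin{lemma}\label{near}
Let $f\in\Ha$, and let $U_\lambda\in\cT_n$ depend measurably on $\lambda\in\T$. Then
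\[
n^\alpha E_n(f)_p+\|f-T_n(f)\|_\Ha\le C|f-U_\lambda|_\Hab.
\]
In particular, the left-hand side does not exceed $CE_n(f)_\Ha$.
\end{lemma}

\begin{proof}
Let $R=|f-U_\lambda|_\Hab$ and $g=f-T_n(f)$. Clearly $e_{n,\alpha}(f)\le R$, so $n^\alpha\|g\|_p\le CR$ by \eqref{Em}. This gives $\|\D_h^rg\|_p\le Ch^\alpha R$ for $h\ge1/n$. For $h<1/n$ we apply Theorem~B to $S_\lambda=g-(f-U_\lambda)\in\cT_n$:
\[
\|\D_h^rS_\lambda\|_\op\le C(nh)^r\|\D_{1/n}^rS_\lambda\|_\op\le C(nh)^rn^{-\alpha}R\le Ch^\alpha R.
\]
Since $g=S_\lambda+(f-U_\lambda)$, we again have $\|\D_h^rg\|_p\le Ch^\alpha R$.
\end{proof}

Our examples are sums of the following blocks. For $r=1$ they are sawtooth functions. Functions of this kind are a familiar source of counterexamples for $p<1$; compare \cite{P}, \cite{DT} and \cite[Proposition~3.1]{KP}.

\begin{lemma}\label{block}
Let $J\subset\T$ be an arc, possibly the whole of $\T$, and let $0<\ell\le|J|$. There is a function $b_{J,\ell}$ such that $\|b_{J,\ell}\|_p^p\le C|J|\ell^{rp}$ and
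\begin{align*}
\|Q_hb_{J,\ell}-\chi_J\|_p^p&\le C|J|(h/\ell)^{1-p},&&0<h\le\ell,\\
\|Q_hb_{J,\ell}\|_p^p&\le C|J|(\ell/h)^p,&&h>\ell.
\end{align*}
\end{lemma}

\begin{proof}
Fix distinct points $x_1,\dots,x_r\in(0,1)$ and weights $\gamma_i$ such that $\int_0^1P=\sum_i\gamma_iP(x_i)$ for all algebraic polynomials $P$ of degree less than $r$. The Peano kernel
\[
b(x)=\frac1{(r-1)!}\Big(\int_0^1(x-y)_+^{r-1}dy-\sum_{i=1}^r\gamma_i(x-x_i)_+^{r-1}\Big)
\]
is bounded and vanishes outside $[0,1]$. In the sense of distributions, $b^{(r)}=\chi_{[0,1]}-\sum_i\gamma_i\delta_{x_i}$.

We have $Q_hb=B_h*b^{(r)}$, where $B_h$ is the $r$-fold convolution power of $h^{-1}\chi_{[-h,0]}$. The function $B_h$ is supported in $[-rh,0]$, has integral $1$, and satisfies $0\le B_h\le1/h$. Thus, for $h\le1$, the function $Q_hb-\chi_{[0,1]}$ is bounded by $C/h$ and vanishes outside $r+2$ intervals of length $rh$. Hence
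\[
\int_\R|Q_hb-\chi_{[0,1]}|^p\,dx\le Ch^{1-p}.
\]

Divide $J$ into intervals $[a_i,a_i+\eta)$ of equal length $\eta\in[\ell,2\ell]$, and let $b_{J,\ell}$ be the $2\pi$-periodization of $\sum_i\eta^rb((x-a_i)/\eta)$. The first two estimates follow by scaling and summation over $i$. The third follows from the first.
\end{proof}

\section{Direct and inverse theorems. Exact order of the best approximation in $\Ha$}

We begin with the best constant in \eqref{Jack}. Let $\cT_\infty$ stand for the whole space $\Ha$, let $1/0=\infty$, and put
\[
\Lambda_n(x)=x\min(x,n)^{\frac1p-1}=\min\big(x^{\frac1p},\,n^{\frac1p-1}x\big),\qquad 1\le x\le\infty.
\]

\begin{theorem}\label{sharp}
Let $n<N\le\infty$ and $M=1+\min\big(\log_2(N/n),\,1/(r-\alpha)\big)$. If $M<\infty$, then
\begin{equation}\label{sharp1}
e_{n,\alpha}(f)\le E_n(f)_\Ha\le C\Lambda_n(M)\,e_{n,\alpha}(f),\qquad f\in\cT_N.
\end{equation}
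In all cases, with constants depending only on $p$, $r$, $k$,
\begin{equation}\label{sharp2}
\sup_{f\in\cT_N\setminus\cT_n}\frac{E_n(f)_\Ha}{\psi_{k,r,\alpha}(f,1/n)_p}\asymp
\sup_{f\in\cT_N\setminus\cT_n}\frac{E_n(f)_\Ha}{\w_k(f,1/n)_\Ha}\asymp\Lambda_n(M).
\end{equation}
In particular, for $\alpha=r$ inequality \eqref{Jack} fails for each fixed $n$, even on the set of all trigonometric polynomials.
\end{theorem}

\begin{proof}
Put $\beta=r-\alpha$, so that $h^{-\alpha}\D_h^r=h^\beta Q_h$.

\emph{Estimate from above.} Let $\e=e_{n,\alpha}(f)$ and $g=f-T_n(f)$. By \eqref{Em}, $\|g\|_p\le Cn^{-\alpha}\e$ and $E_\nu(g)_p\le C(\nu+1)^{-\alpha}\e$ for all $\nu\ge0$. As $r+1-\alpha\ge1$, Theorem~A gives
\begin{equation}\label{r+1}
\w_{r+1}(g,t)_p\le Ct^\alpha\e,\qquad 0<t\le1.
\end{equation}
We have to estimate $h^\beta\|Q_hg\|_p$. For $h\ge1/n$ it is at most $Cn^\alpha\|g\|_p\le C\e$. If $N<\infty$, Theorem~B reduces the case $h<1/N$ to $h=1/N$.

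So let $1/N\le h<1/n$, put $h_j=2^jh$, and let $s$ be the least integer with $h_s\ge1/n$. Then $s\le1+\log_2(N/n)$, and hence
\begin{equation}\label{geom}
\sum_{j=0}^{s-1}2^{-j\beta}\le\sum_{j=0}^{s-1}2^{-j\beta p}\le CM.
\end{equation}
We use Marchaud's identity
\[
Q_{2t}-Q_t=t^{-r}P(\tau_t)\D_t^{r+1},\qquad P(z)=\frac{2^{-r}(1+z)^r-1}{z-1}.
\]
Together with \eqref{r+1} it gives $\|Q_{h_{j+1}}g-Q_{h_j}g\|_p\le Ch_j^{-\beta}\e$ for $j<s$. Put $S_j=T_n(Q_{h_j}g)$ for $j<s$, and $S_s=0$. Then $\|Q_{h_j}g-S_j\|_p\le Ch_j^{-\beta}\e$ for all $j\le s$. Consequently,
\[
h^\beta\|S_j-S_{j+1}\|_p\le C2^{-j\beta}\e,\qquad 0\le j<s.
\]
Summing the $p$th powers and using \eqref{geom}, we get $h^\beta\|S_0\|_p\le CM^{1/p}\e$. On the other hand, Nikolskii's inequality gives
\[
h^\beta\|S_0\|_p\le h^\beta\sum_{j<s}\|S_j-S_{j+1}\|_1\le Cn^{\frac1p-1}M\e.
\]
Thus $h^\beta\|Q_hg\|_p\le C\Lambda_n(M)\e$. In view of \eqref{etriv}, this proves \eqref{sharp1} and the upper bounds in \eqref{sharp2}.

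\emph{Estimate from below.} It suffices to treat the second supremum. Let $m\in\N$ satisfy $2^mn\le N$ and $m\beta\le1$. Put $\ell_j=2^{-j}/n$, let $J_j$ be the arc $[2\pi(j-1)/n,2\pi j/n)$ taken modulo $2\pi$, and set
\[
u=\sum_{j=1}^mb_{J_j,\ell_j},\qquad X_i=\sum_{j=1}^i\chi_{J_j},\qquad i(h)=\#\{1\le j\le m:\ \ell_j\ge h\}.
\]
Summing the geometric progressions in Lemma~\ref{block}, we obtain
\[
\|u\|_p\le Cn^{-r-\frac1p},\qquad \|Q_hu-X_{i(h)}\|_p\le Cn^{-\frac1p},\quad h>0.
\]
Each $X_i$ is the sum of a constant and the indicator of one arc. Hence $\w_1(X_i,1/n)_p\le Cn^{-1/p}$, and therefore $\w_{r+1}(u,\ell_m)_p\le C\ell_m^rn^{-1/p}$.

Let $f=T_{2^mn}(u)\in\cT_N$. By Theorem~A, $\|u-f\|_p\le C\ell_m^rn^{-1/p}$, so that
\begin{equation}\label{test}
\|f\|_p\le Cn^{-r-\frac1p},\qquad \|Q_hf-X_{i(h)}\|_p\le Cn^{-\frac1p},\quad h\ge\ell_m.
\end{equation}
It follows that $\w_1(Q_hf,1/n)_p\le Cn^{-1/p}$ for $h\ge\ell_m$. Theorem~B, applied to the polynomials $\D_t^1f$, extends this to all $h>0$. Using this estimate for $h\le1/n$ and the bound for $\|f\|_p$ for $h>1/n$, we get
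\begin{equation}\label{test1}
\w_k(f,1/n)_\Ha\le Cn^{-\beta-\frac1p}.
\end{equation}

Now let $T\in\cT_n$ and $R=|f-T|_\Ha$. Since $m\beta\le1$, we have $\|Q_h(f-T)\|_p\le2n^\beta R$ for $h=\ell_m$ and for $h=1/n$. Moreover, $\|Q_{\ell_m}T\|_p\le C\|Q_{1/n}T\|_p$ by Theorem~B. As $i(\ell_m)=m$ and $i(1/n)=0$, it follows from \eqref{test} that
\[
\|X_m\|_p\le C\big(n^\beta R+n^{-\frac1p}\big).
\]
But $\|X_m\|_p=(m/n)^{1/p}$ if $m\le n$, and $X_m\ge m/(2n)$ everywhere if $m>n$. In both cases $\|X_m\|_p\ge\frac12n^{-1/p}\Lambda_n(m)$. Since $\Lambda_n(m)\ge m$, there is $m_0=m_0(p,r)\in\N$ such that
\begin{equation}\label{test2}
E_n(f)_\Ha\ge cn^{-\beta-\frac1p}\Lambda_n(m),\qquad m\ge m_0.
\end{equation}
If $m_0+1\le M<\infty$, we take $m=\lfloor M\rfloor-1$ in \eqref{test1} and \eqref{test2}. If $M=\infty$, we let $m\to\infty$.

Finally, if $M<m_0+1$, then $\Lambda_n(M)\le C$ and we take $f(x)=e^{\mathrm i(n+1)x}$. For $T\in\cT_n$ the function $1-T/f$ is an algebraic polynomial in $e^{-\mathrm ix}$ with constant term $1$. By subharmonicity, $E_n(f)_p\ge1$. Lemma~\ref{near} gives $E_n(f)_\Ha\ge cn^\alpha$, while $\w_k(f,1/n)_\Ha\le C\|f\|_\Ha\le Cn^\alpha$.
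\end{proof}

Thus $E_n(f)_\Ha\asymp e_{n,\alpha}(f)$ for each fixed $\alpha<r$. To describe what is missing for $\alpha=r$, fix once and for all a function $v\in C^\infty(\R)$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $V_m(t)=\sum_\nu v(\nu/m)e^{\mathrm i\nu t}$. We define the discrete derivatives of order $r$ and their oscillation by
\begin{gather*}
D_mf(x)=\frac1{4m+1}\sum_{j=-2m}^{2m}V_m^{(r)}(t_{j,m})f(x-t_{j,m}),\\
\rho_n(f)_p=\sup_{m\ge n}\|D_mf-D_nf\|_p.
\end{gather*}

\begin{theorem}\label{endpoint}
For $f\in\Hr$,
\[
E_n(f)_\Hr\asymp e_{n,r}(f)+\rho_n(f)_p.
\]
\end{theorem}

\begin{proof}
The quadrature rule with nodes $t_{j,m}$ is exact on $\cT_{4m}$. Hence $D_mT=T^{(r)}$ for $T\in\cT_m$, and $\rho_n(f-T)_p=\rho_n(f)_p$ for $T\in\cT_n$. The Poisson summation formula gives
\[
|V_m^{(r)}(t)|\le Cm^{r+1}(1+m|t|)^{-2/p},\qquad |t|\le\pi,
\]
whence $\|D_mg\|_p\le Cm^r\|g\|_p$ for $g\in L_p$. In particular, $\|D_mg-T_m(g)^{(r)}\|_p\le Cm^rE_m(g)_p$, and \eqref{real} becomes
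\begin{equation}\label{realD}
m^r\w_r(g,1/m)_p\asymp m^rE_m(g)_p+\|D_mg\|_p.
\end{equation}
Therefore $\rho_n(f)_p\le C|f-T|_\Hr$ for every $T\in\cT_n$. With \eqref{etriv} this proves the estimate from below.

Let now $g=f-T_n(f)$ and $m\ge n$. By \eqref{Em}, each of $n^r\|g\|_p$, $\|D_ng\|_p$ and $m^rE_m(g)_p$ is at most $Ce_{n,r}(f)$. Since $\|D_mg-D_ng\|_p\le\rho_n(f)_p$, it follows from \eqref{realD} that
\[
m^r\w_r(g,1/m)_p\le C\big(e_{n,r}(f)+\rho_n(f)_p\big),\qquad m\ge n.
\]
This bounds $\|Q_hg\|_p$ for $h\le1/n$. For $h>1/n$ we use $\|Q_hg\|_p\le Cn^r\|g\|_p$.
\end{proof}

We now introduce a modulus of smoothness suited to $\Hr$. It is formed from the $k$th differences of the quotient $Q_hf$ \emph{with respect to the step}:
\[
\Omega_{k,r}(f,\delta)_p=\sup_{0<h,t\le\delta}\Big\|\sum_{j=0}^k(-1)^j\binom kjQ_{h+jt}f\Big\|_p.
\]
The next theorem shows that, up to constants, it is the smallest majorant of $\psi_{k,r,r}$ for which the Jackson inequality is true.

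\begin{theorem}\label{modulus}
For $f\in\Hr$,
\begin{equation}\label{Om}
\begin{split}
\Omega_{k,r}(f,1/n)_p&\asymp E_n(f)_\Hr+\psi_{k,r,r}(f,1/n)_p\\
&\asymp E_n(f)_\Hr+n^r\w_{r+k}(f,1/n)_p.
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{dirinv}
cE_n(f)_\Hr\le\Omega_{k,r}(f,1/n)_p\le\frac C{n^k}\Big(\sum_{\nu=0}^n(\nu+1)^{kp-1}E_\nu(f)_\Hr^p\Big)^{\frac1p}.
\end{equation}
\end{theorem}

\begin{proof}
We write $\Omega(f)$ and $\psi(f)$ for the two moduli at $\delta=1/n$, and put $B=n^r\w_{r+k}(f,1/n)_p$. Obviously $B\le\psi(f)$. Let
\[
\Big(\frac{e^z-1}z\Big)^r=\sum_{m=0}^\infty c_mz^m;\qquad\text{then}\quad 0<c_m\le\frac{r^m}{m!}.
\]

\emph{Step 1.} For $T\in\cT_n$ we have $Q_hT=\sum_mc_mh^mT^{(r+m)}$. The sum $\sum_j(-1)^j\binom kj(h+jt)^m$ vanishes for $m<k$. For $0<h,t\le1/n$ its modulus is at most $2^k(k+1)^mn^{-m}$. By the Bernstein--Arestov inequality,
\[
\Omega(T)^p\le\sum_{m\ge k}\big(2^k(k+1)^mc_m\big)^pn^{-kp}\|T^{(r+k)}\|_p^p\le Cn^{-kp}\|T^{(r+k)}\|_p^p.
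\]
By Theorem~B the same bound holds for $\psi(T)^p$. Let $g=f-T_n(f)$. From \eqref{real} we get
\begin{equation}\label{step1}
n^r\|g\|_p+\Omega(T_n(f))+\psi(T_n(f))\le CB.
\end{equation}
Also $\Omega(g)+\psi(g)\le C|g|_\Hr\le CE_n(f)_\Hr$ by Lemma~\ref{near}. Hence
\[
\Omega(f)+\psi(f)\le C\big(E_n(f)_\Hr+B\big).
\]

\emph{Step 2.} We prove that $B\le C\Omega(f)$ by a divisibility argument, in the spirit of the comparison theorems of Boman and Shapiro \cite{BS}. Consider the algebraic polynomials
\[
R_a(z)=\sum_{j=0}^k(-1)^j\binom kj\Big(\frac{z^{a+j}-1}{a+j}\Big)^r,\qquad a\in\N.
\]
If $z$ is a common zero of all $R_a$, then $y_m=((z^m-1)/m)^r$, $m\in\N$, is a polynomial in $m$. This is impossible for $|z|>1$, because then $|y_m|$ grows exponentially. If $|z|\le1$, then $y_m\to0$; hence all $y_m$ vanish and $z=1$. Moreover,
\[
R_a(e^s)=(-1)^kk!\,c_ks^{r+k}+O(s^{r+k+1}),\qquad s\to0.
\]
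So the greatest common divisor of the $R_a$ is $(z-1)^{r+k}$. Therefore there are $A\in\N$ and algebraic polynomials $P_a$, depending only on $r$ and $k$, such that $(z-1)^{r+k}=\sum_{a=1}^AP_a(z)R_a(z)$. Substituting $z=\tau_t$, we obtain
\[
\D_t^{r+k}f=t^r\sum_{a=1}^AP_a(\tau_t)\sum_{j=0}^k(-1)^j\binom kjQ_{at+jt}f.
\]
Thus $\w_{r+k}(f,1/(An))_p\le Cn^{-r}\Omega(f)$, which gives $B\le C\Omega(f)$.

\emph{Step 3.} By \eqref{step1} and Step~2, $n^r\|g\|_p+\Omega(g)\le C\Omega(f)$. For $h\le1/n$ we take $t=1/n$ in the definition of $\Omega(g)$ and get
\[
\|Q_hg\|_p^p\le\Omega(g)^p+C\sum_{j=1}^k\|Q_{h+j/n}g\|_p^p\le\Omega(g)^p+Cn^{rp}\|g\|_p^p\le C\Omega(f)^p.
\]
For $h>1/n$ the same bound is immediate. Hence $E_n(f)_\Hr\le C\Omega(f)$, and \eqref{Om} is proved.

The upper bound in \eqref{dirinv} follows from \eqref{Om}, Theorem~A with $r+k$ in place of $k$, and the inequality $(\nu+1)^rE_\nu(f)_p\le CE_\nu(f)_\Hr$. The latter is trivial for $\nu=0$ and is contained in Lemma~\ref{near} for $\nu\ge1$.
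\end{proof}

The examples in Theorem~\ref{sharp} depend on $n$. We now show that for $\alpha=r$ inequality \eqref{Jack} fails even with a constant depending on $f$, and that \eqref{KPint} is attained.

\begin{theorem}\label{single}
Let $\vp$ be a positive non-decreasing function on $(0,1]$ such that $\vp(t)\to0$ and $\vp(2t)/\vp(t)\to1$ as $t\to0$. There exists $f\in\Hr$ such that
\begin{equation}\label{single1}
\w_1(f,\delta)_\Hr\le C\vp(\delta),\qquad 0<\delta\le1,
\end{equation}
and, for all sufficiently large $n$,
\begin{equation}\label{single2}
E_n(f)_\Hr^p\asymp\min\Big(1,\int_0^{1/n}\vp(t)^p\,\frac{dt}t\Big).
\end{equation}
Here the constants may depend on $\vp$.
\end{theorem}

\begin{proof}
Put $d_j=\vp(2^{-j})^p$, $j\ge0$. After multiplying $\vp$ by a constant, we may assume that $d_j\le1$, and that $\sum d_j\le1$ if this series converges. Since $d_{j+1}/d_j\to1$, there is $j_0$ such that $d_j\ge2^{-j}$ for $j\ge j_0$, and
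\begin{equation}\label{slow}
\sum_{j\ge0}2^{-\sigma|i-j|}d_j\le C_\sigma d_i,\qquad i\ge0,\quad\sigma>0.
\end{equation}
Let $s_{j_0}=0$ and $s_j=s_{j-1}+\e_jd_j$ for $j>j_0$. We take $\e_j=1$ until $s_j$ exceeds $4$, then $\e_j=-1$ until $s_j$ falls below $2$, then again $\e_j=1$, and so on. All $s_j$ lie in $[0,5]$. Let $J_j$ be the interval with endpoints $s_{j-1}$ and $s_j$, and put
\[
f=\sum_{j>j_0}\e_jb_{J_j,2^{-j}}.
\]
The series converges in $L_p$. Since $\sum_{j_0<j\le i}\e_j\chi_{J_j}=\chi_{[0,s_i)}$ a.e., Lemma~\ref{block} and \eqref{slow} give
\begin{equation}\label{track}
\|Q_hf-\chi_{[0,s_i)}\|_p^p\le Cd_i,\qquad 2^{-i-1}<h\le2^{-i},\quad i\ge j_0.
\end{equation}
Hence $f\in\Hr$. As $\w_1(\chi_{[0,s_i)},\delta)_p^p\le C\delta\le C\vp(\delta)^p$, we also get $\psi_{1,r,r}(f,\delta)_p\le C\vp(\delta)$. It follows that
\begin{equation}\label{compact}
\nu^rE_\nu(f)_p+\sup_{h>0}E_\nu(Q_hf)_p\le C\vp(1/\nu),\qquad\nu\in\N.
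\end{equation}
Indeed, the first term and the steps $h\le1/\nu$ are covered by \eqref{etriv} and \eqref{Em}, while $E_\nu(Q_hf)_p\le C\nu^rE_\nu(f)_p$ for $h>1/\nu$. Applying the inverse part of Theorem~A to $f$ and to $Q_hf$, and using \eqref{slow} with $\sigma=p$, we obtain \eqref{single1}.

The upper bound in \eqref{single2} follows from $E_n(f)_\Hr\le\|f\|_\Hr$ and \eqref{KPint}. For the lower bound, let $n$ be large and let $i$ be the least integer with $2^{-i}\le1/n$. By \eqref{track}, for $j>i$,
\[
\Omega_{1,r}(f,1/n)_p^p\ge\|Q_{2^{-j}}f-Q_{2^{-i}}f\|_p^p\ge\frac{|s_j-s_i|}{2\pi}-Cd_i.
\]
Theorem~\ref{modulus} now yields
\[
E_n(f)_\Hr^p\ge c\sup_{j>i}|s_j-s_i|-Cd_i.
\]
If $\sum d_j=\infty$, the supremum is at least $1$, and $d_i\to0$. Otherwise it equals $\sum_{j>i}d_j\asymp\int_0^{1/n}\vp(t)^p\,dt/t$, and $d_i=o\big(\sum_{j>i}d_j\big)$. In both cases \eqref{single2} follows.
\end{proof}

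For example, let $\vp(t)=\log^{-\gamma}(e/t)$. If $\gamma>1/p$, then $E_n(f)_\Hr$ exceeds $\vp(1/n)$ by a factor of order $\log^{1/p}n$. If $0<\gamma\le1/p$, it does not tend to zero.

\section{Two-sided estimates for families of linear polynomial means in $\Ha$}

We can now prove the main result.

\begin{theorem}\label{main}
Let $0<p<1$ and $0<\alpha\le r$, and let $\{\Ln\}$ be a bounded family satisfying \eqref{hyp}. Then, for all $f\in\Ha$ and $n\in\N$,
\[
\|f-\Ln f\|_\Hab\asymp
\begin{cases}
w(f,1/n)_\Ha,&\alpha<r,\\[2pt]
w(f,1/n)_\Hr+\rho_n(f)_p,&\alpha=r,
\end{cases}
\]
where the constants may depend on $\alpha$, but not on $f$ and $n$.
\end{theorem}

\begin{proof}
We first give a short proof of \eqref{KPmain}, which also shows that its constants do not depend on $\alpha$. On $\cT_n$ the operator $\Ln$ is the normalized convolution with $K_n$, so it commutes there with translations. Hence, with $g=f-T_n(f)$,
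\[
\D_h^r(f-\Ln f)-(\D_h^rf-\Ln\D_h^rf)=\Ln\D_h^rg-\D_h^r\Ln g.
\]
By Theorem~B, for $T\in\cT_n$ and $h>0$,
\[
\|\D_h^rT\|_p\le C\min(1,nh)^r\|T\|_p\le C(nh)^\alpha\|T\|_p.
\]
The boundedness of the family and Lemma~\ref{near} therefore give
\[
\|\Ln\D_h^rg-\D_h^r\Ln g\|_\op\le C\big(\|\D_h^rg\|_p+(nh)^\alpha\|g\|_p\big)\le Ch^\alpha E_n(f)_\Ha.
\]
Applying \eqref{hyp} to $f$ and to $\D_h^rf$, we conclude that
\[
\|f-\Ln f\|_\Hab+E_n(f)_\Ha\asymp w(f,1/n)_\Ha+E_n(f)_\Ha.
\]
Lemma~\ref{near} with $U_\lambda=\Ln f$ shows that $E_n(f)_\Ha\le C\|f-\Ln f\|_\Hab$. This proves \eqref{KPmain}.

Next, $E_n(u)_p\le\|u-\Ln u\|_\op\le Cw(u,1/n)_p$ for every $u\in L_p$. Taking $u=\D_h^rf$, we get
\[
e_{n,\alpha}(f)\le Cw(f,1/n)_\Ha.
\]
It remains to substitute into \eqref{KPmain} the estimate \eqref{sharp1} with $N=\infty$ if $\alpha<r$, and Theorem~\ref{endpoint} if $\alpha=r$.
\end{proof}

If the error of a method dominates a classical modulus of smoothness, the additional term can be written by means of difference quotients. The following statement needs no condition on $f$, in contrast to \cite[Corollary~4.2]{KP}.

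\begin{corollary}\label{finite}
Under the assumptions of Theorem~\ref{main}, suppose that $\w_k(u,1/n)_p\le Cw(u,1/n)_p$ for all $u\in L_p$ and $n\in\N$. Then, for every $f\in\Hr$,
\[
\|f-\Ln f\|_\Hrb\asymp w(f,1/n)_\Hr+\Omega_{k,r}(f,1/n)_p.
\]
\end{corollary}

\begin{proof}
We have $\psi_{k,r,r}(f,1/n)_p\le Cw(f,1/n)_\Hr$. Now combine \eqref{KPmain} and \eqref{Om}.
\end{proof}

Let us show that for $\alpha=r$ an additional term is needed for every method. A bounded family is called \emph{convergent} if $\|u-\Ln u\|_\op\to0$ for each $u\in L_p$.

\begin{proposition}\label{never}
Let $\{\Ln\}$ be a bounded family satisfying \eqref{hyp}.

{\rm(i)} For each $n$ there are functions $u_m\in\Hr$ such that $w(u_m,1/n)_\Hr\le C$ and $\|u_m-\Ln u_m\|_\Hrb\to\infty$ as $m\to\infty$.

{\rm(ii)} If the family is convergent, then there is $f\in\Hr$, independent of the family, such that
\[
\lim_{n\to\infty}w(f,1/n)_\Hr=0,\qquad\liminf_{n\to\infty}\|f-\Ln f\|_\Hrb>0.
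\]
\end{proposition}

\begin{proof}
(i) Let $\ell_j$ and $i(h)$ be as in the proof of Theorem~\ref{sharp}, and put $u_m=\sum_{j=1}^mb_{\T,\ell_j}$. By Lemma~\ref{block}, $\|u_m\|_p\le C$ and $\|Q_hu_m-i(h)\|_p\le C$ for all $h>0$. Since the family is bounded and reproduces constants, \eqref{hyp} gives $w(u_m,1/n)_\Hr\le C$. Also $\psi_{1,r,r}(u_m,1/n)_p\le C$, whereas
\[
\Omega_{1,r}(u_m,1/n)_p^p\ge\|Q_{\ell_m}u_m-Q_{1/n}u_m\|_p^p\ge m^p-C.
\]
By \eqref{Om}, $E_n(u_m)_\Hr\to\infty$, and we apply \eqref{KPmain}.

(ii) Take $f$ from Theorem~\ref{single} with $\vp(t)=\log^{-1/p}(e/t)$. The second relation follows from \eqref{single2} and \eqref{KPmain}. The set $\{Q_hf:h>0\}$ is bounded in $L_p$. By \eqref{compact} it is uniformly approximated by the finite-dimensional spaces $\cT_\nu$, so it is totally bounded. A uniformly bounded sequence of operators that converges pointwise converges uniformly on such a set. Thus $\sup_{h>0}\|Q_hf-\Ln Q_hf\|_\op\to0$, and the first relation follows from \eqref{hyp}.
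\end{proof}

\section{Corollaries and concluding remarks}

The constants in \eqref{KPmain} do not depend on $\alpha$. Therefore \eqref{sharp2} gives the exact rate at which \eqref{clean} degenerates for the classical moduli of smoothness.

\begin{corollary}
Let a bounded family satisfy \eqref{hyp} with $w=\w_k$, and let $N$ and $M$ be as in Theorem~\ref{sharp}. Then, uniformly in $n$, $N$ and $\alpha$,
\[
\sup_{f\in\cT_N\setminus\cT_n}\frac{\|f-\Ln f\|_\Hab}{\w_k(f,1/n)_\Ha}\asymp M\min(M,n)^{\frac1p-1}.
\]
In particular, the best constant in the upper estimate in \eqref{clean} has the order $(r-\alpha)^{-1/p}$ as $\alpha\to r$.
\end{corollary}

By Theorem~\ref{single}, the condition $\|\tau_tf-f\|_\Hr\to0$ as $t\to0$ does not imply that $f$ can be approximated by polynomials in $\Hr$. The right condition is the existence of the $r$th derivative in the sense of $L_p$. For earlier results on this derivative and its relation to polynomial approximation, see \cite{I,Kr,DT,K}.

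\begin{corollary}
Let $f\in\Hr$ and let $\{\Ln\}$ be a convergent family. The following conditions are equivalent:

{\rm(i)} $h^{-r}\D_h^rf$ converges in $L_p$ as $h\to0+$;

{\rm(ii)} $E_n(f)_\Hr\to0$;

{\rm(iii)} $\|f-\Ln f\|_\Hrb\to0$.
\end{corollary}

\begin{proof}
By the Cauchy criterion, (i) means that $\Omega_{1,r}(f,\delta)_p\to0$ as $\delta\to0$. By \eqref{dirinv} this is equivalent to (ii).

Now use \eqref{KPmain} with $w(u,1/n)_p=\|u-\Ln u\|_\op$. It shows at once that (iii) implies (ii). If (ii) holds, then $\sup_{h>0}E_\nu(Q_hf)_p\le E_\nu(f)_\Hr\to0$. As in the proof of Proposition~\ref{never}(ii), we get $w(f,1/n)_\Hr\to0$, and (iii) follows.
\end{proof}

\begin{remark}
The lower estimate in \cite[Corollary~4.1]{KP} contains the term
\[
n^{1-\frac1p}\sup_{h>0}h^{-\alpha}\|A_n\D_h^rf\|_p,\qquad A_nu=\frac1{4n+1}\sum_{j=0}^{4n}\tau_{t_{j,n}}u.
\]
This term cannot replace $\rho_n(f)_p$ in Theorem~\ref{main}. Indeed, the operators $n^{1-1/p}A_n$ are uniformly bounded in $L_p$ and tend to zero on bounded functions. So they tend to zero uniformly on totally bounded sets. Hence for $\alpha=r$ the term tends to zero for the function from Proposition~\ref{never}{\rm(ii)}.
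\end{remark}

\begin{remark}
For $\alpha>r$, Theorem~B shows that no non-constant trigonometric polynomial has a finite $\Ha$ quasi-norm. For $1\le p\le\infty$, the equivalence in \eqref{clean} holds for all $0<\alpha\le r$ by \cite[Theorem~4.1]{KP}. Thus, in the whole range $0<p\le\infty$, $0<\alpha\le r$, and for each bounded family satisfying \eqref{hyp}, this equivalence is true if and only if $p\ge1$ or $\alpha<r$.
\end{remark}

\end{document}
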